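# The exact accessibility threshold for Rough Mount Fuji landscapes on all sequence spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite directed graph. Label the vertices of its Cartesian power $G^n$ by a deterministic trend plus independent noise. We prove that the existence of an increasing path between two distant vertices is decided by the sign of a max–min entropy problem for a single coordinate. This gives the limiting accessibility probability in the Rough Mount Fuji model on the hypercube at the critical scale $\theta=c/n$. Without a trend, it proves the zero–one law expected by Schmiegelt and Krug, identifies the threshold in their irregular case, and determines the limiting first-passage time on $G^n$ for every finite $G$. We also find the asymptotic critical drift on $\mathbb Z^n$, with and without backsteps.

## 1. Introduction

A path in a vertex-labelled graph is *accessible* if its labels strictly increase. In the Rough Mount Fuji (RMF) model [1], each label is a deterministic trend plus i.i.d. noise. With no trend this is the House of Cards model. The graphs of biological interest are the sequence spaces $G^n$, where $G$ records the possible mutations at one locus.

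### 1.1 Previous results

**RMF on the hypercube.** Let the trend be $\theta_n$ times the distance from the start. Hegarty and Martinsson [6] proved that the directed cube is crossed with probability tending to 1 if $n\theta_n\to\infty$. Duque et al. [4] treated more general noise. De Armas Bellon and Roberts [3] found the threshold on Galton–Watson trees with uniform noise, and proposed that the critical drift on the cube has order $1/n$.

**House of Cards on the hypercube.** With uniform labels, the critical label difference between antipodal vertices is $1$ on the directed cube [6]. With backsteps it is $\log(1+\sqrt2)$, as conjectured by Berestycki, Brunet and Shi [2] and proved by Martinsson [11] and Li [9].

**General $G$.** Martinsson [12] characterised when the first-moment bound for first-passage percolation on $G^n$ is sharp. He showed that it can fail, and did not determine the limit in that case. Schmiegelt and Krug [13] obtained analogous results for the House of Cards model. In their "regular" case they proved that accessibility has probability bounded away from zero above the threshold, and conjectured that it tends to 1 (see also [8]). In their "irregular" case, even the existence of a threshold was left open.

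**The lattice.** For uniform noise on $\mathbb Z^n$, it is shown in [3] that the critical drift is at least $1/(en)$ without backsteps and $1/(e(2n-1))$ with them. The upper bound there does not depend on $n$.

### 1.2 The model

Let $G$ be a finite directed graph on a set $A$, without loops or multiple arcs. An undirected edge is a pair of opposite arcs. A step in $G^n$ moves one coordinate along an arc. Write $\pi(\sigma)$ for the empirical distribution of the letters of $\sigma\in A^n$. The labels are
$$X_\sigma=g(\pi(\sigma))+U_\sigma .$$
Here $g$ is any continuous function. The $U_\sigma$ are i.i.d. with a density $f$ that is continuous and positive on a closed interval $D$, possibly unbounded, and zero elsewhere. Put
$$\rho(t,p)=f(t-g(p)).$$

Fix endpoints $\sigma^-,\sigma^+\in A^n$ for each $n$. The *colour* of coordinate $i$ is $z_i=(\sigma_i^-,\sigma_i^+)$. We allow only colours $(x,y)$ with $y$ reachable from $x$, including $x=y$. We assume that the empirical law of the colours converges to a law $\kappa$ that is not concentrated on the diagonal. Its marginals are $p^-$ and $p^+$.

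Let $P_n(\alpha,\beta)$ be the probability of an accessible path from $\sigma^-$ to $\sigma^+$ when their labels are set to $\alpha$ and $\beta$. Call $(\alpha,\beta)$ *admissible* if $\alpha<\beta$ and both $\alpha-g(p^-)$ and $\beta-g(p^+)$ lie in the interior of $D$.

### 1.3 The formula

We regard labels as times. Throughout, $S$ denotes a nonempty finite union of nondegenerate closed subintervals of $[\alpha,\beta]$. The components of its complement are its *gaps*.

A *trajectory* on $S$ is a right-continuous map $\omega:S\to A$ with finitely many jumps, each along an arc of $G$. No relation is imposed between different components of $S$. Let $R_S$ be the finite measure on trajectories given by counting measure on the walks followed and Lebesgue measure on the ordered jump times. We omit the subscript when $S=[\alpha,\beta]$.

A *strategy* $\mu$ assigns to each colour $z=(x,y)$ a probability density $\phi^z$ with respect to $R$. It must be supported on trajectories from $x$ to $y$ and satisfy $\int\phi^z|\log\phi^z|\,dR<\infty$. Sample $z\sim\kappa$ and then $\omega\sim\phi^z$. Let $p_t$ be the law of $\omega_t$, and let $\phi_S=\phi^z_S(\omega|_S)$ be the density of $\omega|_S$ given $z$. With $\tau$ running over jump times, define
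$$h_S=-\mathbb E\log\phi_S,\qquad N_S=\mathbb E\,\#\{\tau\in S\},\qquad \Psi_S=h_S+\mathbb E\sum_{\tau\in S}\log\rho(\tau,p_\tau),$$
and
$$\boxed{\ \Lambda(\alpha,\beta)=\sup_\mu\ \inf_{S:\,N_S>0}\ \frac{\Psi_S(\mu)}{N_S(\mu)}\ }$$
If $N_S=0$, then $\Psi_S\ge0$ automatically. Set $\Lambda=-\infty$ when $\alpha\ge\beta$.

Informally, $e^{n\Psi_S}$ is the expected number of accessible path fragments with labels in $S$ whose coordinates follow $\mu$. The first-moment method uses only $S=[\alpha,\beta]$.

### 1.4 Results

**Theorem 1.** Let $(\alpha,\beta)$ be admissible.

1. If $\Lambda(\alpha,\beta)>0$, then $P_n(\alpha,\beta)\to1$.
2. If $\Lambda(\alpha,\beta)<0$, then $P_n(\alpha,\beta)\to0$ exponentially fast.

Let $Q_n$ be the probability of an accessible path when the endpoint labels are also random. Let $U,U'$ be independent with density $f$.

**Theorem 2.** Suppose that $D$ is unbounded and $\log f$ is locally Lipschitz on $D$. Then for every $G$, $g$ and $\kappa$,
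$$Q_n\longrightarrow\mathbb P\big(\Lambda(g(p^-)+U,\ g(p^+)+U')>0\big).$$

This covers Gaussian, Gumbel, exponential and Cauchy noise, and in particular the hypercube with or without backsteps.

**Theorem 3.** Let $t_c=\exp(-\sup_\mu\inf_S h_S/N_S)$, where strategies are taken on $[0,1]$. Then $0<t_c<\infty$, and for every $G$ and $\kappa$:

1. In the House of Cards model with uniform labels and $0\le\alpha<\beta\le1$, the probability $P_n(\alpha,\beta)$ tends to 1 if $\beta-\alpha>t_c$ and to 0 if $\beta-\alpha<t_c$.
2. With independent $\mathrm{Exp}(1)$ edge weights, the first-passage time from $\sigma^-$ to $\sigma^+$ converges to $t_c$ in probability.

**Theorem 4.** Label $\{0,1\}^n$ by $U_\sigma+\frac cn\sum_i\sigma_i$, where $c\ge0$, and consider paths from $0^n$ to $1^n$.

1. For Uniform$(0,1)$ noise without backsteps,
$$\lim Q_n=\begin{cases}c^2/2,&c\le1,\\ 1-(2-c)^2/2,&1\le c\le2,\\ 1,&c\ge2.\end{cases}$$
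2. For Uniform$(0,1)$ noise with backsteps and $c\notin(1/\sqrt2,1)$,
$$\lim Q_n=\mathbb P\big(U'-U+c>\log(1+\sqrt2)\big).$$
3. Suppose $D=\mathbb R$ and $\log f$ is locally Lipschitz. Without backsteps, $Q(c)=\lim Q_n$ is continuous, $Q(0)=0$, and $0<Q(c)<1$ for every $c>0$.
4. For $\mathrm{Exp}(1)$ noise without backsteps, let $c\ge2$, $\alpha>0$ and $\beta>c+\log2$. Then $P_n(\alpha,\beta)$ tends to 1 or 0 according as $e^{-\alpha}-e^{-\beta}$ is larger or smaller than
$$\psi(c)=e^{1-c}+\int_0^{1-2/c}\frac{e^{-1-cs}}{1-s}\,ds .$$

**Theorem 5.** Label $\mathbb Z^n$ by $U_x+\theta|x|_1$, with Uniform$(0,1)$ noise. Put $c_*=1/e$ if every step must increase $|x|_1$. If all paths are allowed, put
$$c_*=\max_{s>0}\frac{s}{2\cosh s}=0.3313\ldots$$
Fix $\varepsilon>0$ and let $n$ be large. An infinite accessible path from the origin has probability zero whenever $0\le n\theta\le c_*-\varepsilon$, and positive probability whenever $n\theta\ge c_*+\varepsilon$.

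Thus the two critical values defined in [3] for the non-monotone model with backsteps are asymptotically equal.

We do not treat the critical case $\Lambda=0$, or the finer windows studied in [6, 9, 13]. For the values of $c$ excluded in Theorem 4(2), Theorem 1 applies but we do not evaluate $\Lambda$.

**Method and credit.** Requiring every substructure to have large expectation is the principle behind expectation thresholds [7]. Fill and Pemantle [5] treated the ends of a path separately to reduce variance. Decomposing one path into excursions from another is used in [6, 12, 13]. The main new steps here are extracting a strategy from the accessible path itself (Section 3) and the entropy gain in Lemma 10.

## 2. Basic facts about strategies

Write $T=\beta-\alpha$. Let $\Delta$ be the largest in- or out-degree of $G$, let $|\omega|$ be the number of jumps of $\omega$, and let $\|\cdot\|$ be total variation distance. "Whp" means with probability tending to 1. A *free strategy* is defined like a strategy, but with no condition on the endpoints of $\omega$.

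**Moments.** The $m$-step trajectories from, or to, a given vertex have mass at most $(\Delta T)^m/m!$. So for every $L>0$ we have the first of the following bounds; the second is Young's inequality:
$$\int e^{L|\omega|}dR<\infty,\qquad L|\omega|\phi\le e^{L|\omega|}+\phi\log^+\phi. \tag{1}$$
Hence $N<\infty$. Also $p_t$ is continuous, since jump times have densities.

**Marginals.** The measure $R$ disintegrates into $R_S$ and a measure on the ways of filling the gaps. The latter has mass at most $e^{\Delta T}$. We define $\phi_S$ pointwise as the integral of $\phi$ over these fillings. For each colour,
$$\mathbb E[\phi_S/\phi]\le e^{\Delta T},\qquad \mathbb E[1/\phi_S]<\infty .$$
Since $\log^+\phi_S\le\log^+\phi+\log^+(\phi_S/\phi)$, every free strategy satisfies:
$$\log\phi_S\text{ is integrable, and the family }\{\log^+\phi_S\}_S\text{ is uniformly integrable.}\tag{2}$$
In particular $\inf_S h_S>-\infty$.

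**Time changes.** Let $\chi$ be $C^1$ with $\chi'>0$, and move each jump from $\tau$ to $\chi(\tau)$. The new strategy $\tilde\mu$ has $\tilde p_{\chi(t)}=p_t$, and
$$h_{\chi(S)}(\tilde\mu)=h_S(\mu)+\mathbb E\sum_{\tau\in S}\log\chi'(\tau).\tag{3}$$

A strategy on a subinterval extends to the whole interval by standing still. This preserves the property "$\Psi_S\ge\lambda N_S$ for all $S$". So $\Lambda$ is nonincreasing in $\alpha$ and nondecreasing in $\beta$.

Finally, we identify a trajectory $\boldsymbol\omega$ in $G^n$ with its $n$ coordinate trajectories $\omega^i$. Apart from the null set of simultaneous jumps, its reference measure is $R_S^{\otimes n}$.

## 3. An accessible path yields a strategy

The next proposition implies Theorem 1(2). It does not need admissibility.

**Proposition 6.** If $\limsup\frac1n\log P_n(\alpha,\beta)=0$, then some strategy has $\Psi_S\ge0$ for every $S$.

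*Proof.* Work along a subsequence on which $P_n=e^{-o(n)}$. Let $\bar\rho\ge1$ bound $\rho$ for times in $[\alpha,\beta]$. When accessible paths exist, take the first in a fixed ordering and delete its last step. Encode it as a trajectory $\boldsymbol\omega$ that enters each vertex at the time given by its label.

The probability that there are more than $n^2$ jumps is at most $\sum_{m>n^2}(\bar\rho\Delta nT)^m/m!$, which is $o(P_n)$. Divide $[\alpha,\beta]$ into $\lceil\sqrt n\rceil$ equal cells. Record $\pi(\boldsymbol\omega_t)$ at the division points and the number of jumps in each cell. With at most $n^2$ jumps there are $e^{o(n)}$ possible records. So there is an event $E_n$ of probability $e^{-o(n)}$ on which a path exists, has at most $n^2$ jumps, and has one fixed record.

Put $w_S(\boldsymbol\omega)=\prod_{\tau\in S}\rho(\tau,\pi(\boldsymbol\omega_\tau))$. The vertices entered by an accessible path are distinct, so their labels are independent. A union bound gives, for every Borel set $B$,
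$$\mathbb P(E_n,\ \boldsymbol\omega|_S\in B)\le\int_B w_S\,dR_S^{\otimes n}.\tag{4}$$
Thus the density of $\boldsymbol\omega|_S$ given $E_n$ is at most $w_S/\mathbb P(E_n)$.

Let $\mu_n$ be the law of $(z_i,\omega^i)$ given $E_n$, for a uniformly random coordinate $i$. Define $h_S(\mu_n)$ and $N_S(\mu_n)$ as before. By subadditivity and concavity of entropy, the entropy of $\boldsymbol\omega|_S$ given $E_n$ is at most $nh_S(\mu_n)$. Therefore, for all $S$ simultaneously,
$$h_S(\mu_n)+\tfrac1n\mathbb E[\log w_S\mid E_n]\ \ge\ \tfrac1n\log\mathbb P(E_n)=-o(1).\tag{5}$$

*Compactness.* For the whole interval, (5) gives $h(\mu_n)+N(\mu_n)\log\bar\rho\ge-o(1)$. Jensen's inequality gives $h(\mu_n)+LN(\mu_n)\le\log\int e^{L|\omega|}dR$. Taking $L=1+\log\bar\rho$ shows that $N(\mu_n)$ is bounded, and hence that $h(\mu_n)$ is bounded below.

The joint densities of $(z,\omega)$ under $\mu_n$ are therefore uniformly integrable. By (1), with $L$ arbitrarily large, they remain so after multiplication by $1+|\omega|$. By the Dunford–Pettis theorem, a subsequence converges weakly in $L^1$ to the density of a law $\mu$. Expectations converge for all measurable functions bounded by a multiple of $1+|\omega|$.

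The marginals on $S$ also converge weakly. Entropy is weakly upper semicontinuous and the colour laws converge, so
$$h_S(\mu)\ge\limsup h_S(\mu_n).$$
Under $\mu_n$ the endpoints of $\omega$ agree with $z$ with probability $1-1/n$. So $\mu$ is a strategy, once we choose densities arbitrarily for colours of $\kappa$-mass zero.

*The second term in (5).* By uniform integrability, $\sup_nN_I(\mu_n)\to0$ as the length of the interval $I$ tends to 0. Hence the laws $p^n_t$ of $\omega_t$ under $\mu_n$ converge uniformly to $p_t$. On $E_n$, we have $\pi(\boldsymbol\omega_t)=p_t^n$ at the division points, and a cell $I$ contains exactly $nN_I(\mu_n)$ jumps. So $\sup_t\|\pi(\boldsymbol\omega_t)-p_t\|\to0$, uniformly on $E_n$.

For every continuous $\ell\ge\log\rho$, (5) now yields
$$h_S(\mu)+\mathbb E_\mu\sum_{\tau\in S}\ell(\tau,p_\tau)\ge0.$$
Since $\log\rho$ is upper semicontinuous and bounded above, it is a decreasing limit of such functions. Monotone convergence finishes the proof. ∎

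## 4. Constructing paths in a Poisson environment

Let $\Pi$ consist of independent rate-one Poisson processes on $\mathbb R$, one at each vertex of $G^n$. The *points* of a trajectory are the pairs $(\boldsymbol\omega_\tau,\tau)$ at its jump times. The trajectory is *open* if these belong to $\Pi$. It is *co-open* if instead the pairs $(\boldsymbol\omega_{\tau-},\tau)$ belong to $\Pi$. By the Mecke formula, the expected number of open trajectories in a set is its $R^{\otimes n}$-measure.

**Proposition 7.** Let $\mu$ be a strategy on $[0,T]$ with $h_S\ge\lambda N_S$ for all $S$, where $\lambda>0$. Fix $\xi\in(0,\frac12)$, and extend $p_t$ by constants outside $[0,T]$. Whp there is a trajectory from $\sigma^-$ to $\sigma^+$ on $[-\xi,T+\xi]$ that is open before time $T$, is co-open after time $T$, and satisfies $\sup_t\|\pi(\boldsymbol\omega_t)-p_t\|\le\xi$.

We need three lemmas. The first connects any sufficiently large set of pairs. The second supplies many pairs near the endpoints. The third shows that there are enough of them.

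### 4.1 Connecting a large set of pairs

**Lemma 8.** Let $\mu$ be a free strategy on $[0,T]$, and let $H$ be the Shannon entropy of $(\omega_0,\omega_T)$ given $z$. Let $W_n\subset A^n\times A^n$ be deterministic sets such that:

- for $(v,w)\in W_n$, each $(v_i,w_i)$ has positive probability as the pair of endpoints under $\phi^{z_i}$;
- the empirical law of $(z_i,v_i,w_i)$ converges to the law of $(z,\omega_0,\omega_T)$, uniformly over $W_n$;
- $\liminf\frac1n\log|W_n|>H-\inf_Sh_S$.

Then for each $\xi>0$, whp there is an open trajectory with endpoints in $W_n$ and $\sup_t\|\pi(\boldsymbol\omega_t)-p_t\|\le\xi$.

*Proof.* Choose $\gamma>0$ so that the last hypothesis holds with a margin of $8\gamma$. Choose $\eta<1/\Delta$, and then $\delta$ with $T/\delta$ an integer, such that
$$\Delta^2\eta T\le\gamma,\qquad 2\Delta\delta(1+T/\eta)\le\gamma .$$
A *grid set* is a nonempty union of intervals $[k\delta,(k+1)\delta]\subset[0,T]$. There are finitely many grid sets. Finally choose $\zeta<\eta$ with $2\zeta(N+1)\le\gamma$, small enough for the first-moment estimate below.

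Put $\Phi_S(\boldsymbol\omega)=\prod_i\phi_S^{z_i}(\omega^i|_S)$. Let $\mathcal T$ be the set of trajectories with endpoints in $W_n$ such that:

- (a) any two jumps of the same coordinate are more than $\zeta$ apart;
- (b) there are at most $(N+1)n$ jumps, and $\sup_t\|\pi(\boldsymbol\omega_t)-p_t\|\le\xi$;
- (c) $|\log\Phi_S+nh_S|\le\gamma n$ for every grid set $S$.

Let $Z$ count the open members of $\mathcal T$.

*First moment.* Under the product law $\Phi\,dR^{\otimes n}$, each pair in $W_n$ has probability $e^{-nH+o(n)}$ of being the pair of endpoints. Given that pair, (a) has probability at least $e^{-\gamma n}$ if $\zeta$ is small.

After conditioning on the endpoints and on (a), the coordinates are independent, with finitely many possible laws. As $\zeta\to0$, the effect of (a) on these laws tends to zero. By dominated convergence, so does its effect on the means of $|\omega|$ and of the finitely many functions $\log\phi_S$.

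So for small $\zeta$, the law of large numbers gives (b) and (c) whp, uniformly over $W_n$. For the supremum in (b), apply it to the positions at the points of a fine partition and to the jump counts between them. Since $\Phi\le e^{-n(h-\gamma)}$ on $\mathcal T$, we obtain
$$\mathbb EZ=R^{\otimes n}(\mathcal T)\ge|W_n|\,e^{n(h-H-2\gamma-o(1))}.\tag{6}$$

*Overlaps.* Fix $\boldsymbol\omega\in\mathcal T$, list its points $(\sigma_j,t_j)$ in time order, and add them to $\Pi$. Let $Y_{\boldsymbol\omega}$ count the members $\boldsymbol\omega'$ of $\mathcal T$ that are now open and use at least one added point. By the Mecke formula, pairs of trajectories with no common point contribute $(\mathbb EZ)^2$ to $\mathbb EZ^2$, and
$$\operatorname{Var}Z\le\mathbb EZ\cdot\sup_{\boldsymbol\omega\in\mathcal T}\mathbb EY_{\boldsymbol\omega}.\tag{7}$$

Fix the set $J$ of indices of the added points used by $\boldsymbol\omega'$. The expected number of such $\boldsymbol\omega'$ is their *mass*: sum over walks and integrate over the unshared jump times.

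Consecutive elements $j<j'$ of $J$ delimit an *excursion* $[t_j,t_{j'}]$. Call it *short* if its duration is at most $\zeta$, *medium* if its duration lies in $(\zeta,\eta]$, and *long* otherwise. Let $S_0$ be the union of the shared times and the short and medium excursions. It has at most $1+T/\eta$ components. Let $S$ be the union of the grid intervals meeting $S_0$. We bound the mass in four parts.

1. *Outside $S$.* Fix $\boldsymbol\omega'|_S$. The integral of $\Phi$ over all fillings of the gaps is $\Phi_S$. By (c), the fillings that lie in $\mathcal T$ have mass at most $e^{n(h-h_S+2\gamma)}$.

2. *On $S\setminus S_0$.* This set consists of at most $2(1+T/\eta)$ intervals, of total length at most $2\delta(1+T/\eta)$. On each, $\boldsymbol\omega'$ starts at a known vertex or ends at an in-neighbour of a known vertex. An interval of length $r$ contributes at most $\Delta n\,e^{\Delta nr}$. The product is at most $n^{O(1)}e^{\gamma n}$.

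3. *Medium excursions.* Let $\mathbf A$ be the adjacency matrix of $G$. One-coordinate trajectories from $x$ to $y$ in time $r$ have mass $e^{r\mathbf A}(x,y)$. For $r\le\eta$ this is at most $1+\Delta^2r^2$, because all entries of $I+r\mathbf A$ are at most 1. Summing over the vertex visited just before $\sigma_{j'}$, the excursion contributes at most $\Delta n\,e^{n\Delta^2r^2}$. There are at most $T/\zeta$ medium excursions. Their product is at most $n^{O(1)}e^{n\Delta^2\eta T}\le n^{O(1)}e^{\gamma n}$.

4. *Short excursions.* By (a), both trajectories move each coordinate at most once in $(t_j,t_{j'}]$. They therefore make the same $k=j'-j$ moves, possibly in different orders. The last move of $\boldsymbol\omega'$ occurs at $t_{j'}$. The mass is at most
$$k!\,\frac{\zeta^{k-1}}{(k-1)!}\le(2\zeta)^{k-1}.$$

To sum over $J$, first specify its least and greatest elements and the ends of its medium and long excursions. There are $n^{O(1)}$ choices, and they determine $S$. It remains to choose the indices skipped by short excursions. Each skipped index has weight $2\zeta$, so these choices contribute at most $(1+2\zeta)^{(N+1)n}\le e^{\gamma n}$. Altogether,
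$$\mathbb EY_{\boldsymbol\omega}\le\exp\big(n(h-\inf_Sh_S+5\gamma+o(1))\big).$$
By (6), (7) and the choice of $\gamma$, we have $\operatorname{Var}Z=o((\mathbb EZ)^2)$. Hence $Z>0$ whp. ∎

### 4.2 Spreading out from an endpoint

**Lemma 9.** Fix an arc $x\to x'$, and numbers $a>0$ and $\xi\in(0,\frac12)$. There is $c_0>0$ such that the following holds for every sufficiently small fixed $\varepsilon>0$, with $m=\lfloor\varepsilon n\rfloor$.

Suppose $\sigma$ equals $x$ on a set $K$ of at least $an$ coordinates. For $I\subset K$, obtain $\sigma^I$ by changing the coordinates in $I$ to $x'$. Whp, for at least $(c_0/\varepsilon)^m$ sets $I$ of size $m$, there is an open $m$-step trajectory from $\sigma$ to $\sigma^I$ on $[0,\xi]$.

*Proof.* Let $Y_I$ count these trajectories, and put $b=\lfloor a\xi/(4\varepsilon)\rfloor$.

Associate a trajectory with each word in $\{1,\dots,b\}^m$, starting from $(\sigma,0)$. From $(\sigma^I,t)$, list the Poisson points after time $t$ on the vertices $\sigma^{I\cup\{i\}}$, $i\in K\setminus I$. If the next letter is $k$, move to the $k$th point. Different words give different trajectories.

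Each step inspects a new level, with total Poisson rate at least $an/2$. For a fixed word, the duration is thus dominated by a sum of $bm$ independent exponentials of rate $an/2$. This sum has mean at most $\xi/2$, and exceeds $\xi$ with probability $o(1)$. By Markov's inequality, whp
$$\sum_IY_I\ge b^m/2.$$

Next, $\mathbb EY_I=\xi^m\le1$. Given one trajectory counted by $Y_I$, a second may share any of the $2^m$ subsets of its points. Cut the second at the shared points. A $k$-step piece ending at a shared point has mass at most $k\xi^{k-1}\le1$. A final $k$-step piece has mass at most $\xi^k\le1$. So $\mathbb EY_I^2\le2^m$, and whp
$$\sum_IY_I^2\le n2^m\binom nm.$$

By Cauchy–Schwarz, the number of nonzero $Y_I$ is whp at least $b^{2m}/\big(4n2^m\binom nm\big)$. Now use $b\ge a\xi/(8\varepsilon)$ and $\binom nm\le(3/\varepsilon)^m$. The claim follows with $c_0=(a\xi)^2/400$. ∎

### 4.3 The entropy gain

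Fix a colour $z^*=(x,y)$ with $x\ne y$ and $\kappa^*=\kappa(z^*)>0$. Fix a shortest path $x=x_0,\dots,x_d=y$.

Define a law $\nu$ on trajectories as follows. Choose $k\in\{0,1\}$ by a fair coin. Then follow $x_k,\dots,x_{k+d-1}$, jumping at $d-1$ independent uniform times. At any fixed time the current index is $k$ plus an independent binomial variable. So every position has $\nu$-probability at most $\frac12$.

Let $\mu^\varepsilon$ be the free strategy obtained from $\mu$ by replacing $\phi^{z^*}$ with the mixture $\varphi=(1-\varepsilon)\phi^{z^*}+\varepsilon\nu$.

**Lemma 10.** Under the hypothesis of Proposition 7, $\varepsilon^{-1}\inf_Sh_S(\mu^\varepsilon)\to\infty$ as $\varepsilon\downarrow0$.

*Proof.* By (2), $h_S(\mu^1)\ge-C$ for all $S$. The entropy of a mixture is the average entropy of its parts plus their average relative entropy with respect to the mixture. Hence
$$h_S(\mu^\varepsilon)\ge(1-\varepsilon)h_S(\mu)-C\varepsilon+\kappa^*\varepsilon\,\mathrm{KL}(\nu_S\,\|\,\varphi_S).\tag{8}$$
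Fix a small $r>0$. Given $S$, pick $t\in S$.

*Case 1: under $\phi^{z^*}$, some value of $\omega_t$ has probability at least $1-r$.* The complementary event has $\nu$-probability at least $\frac12$ and $\varphi$-probability at most $r+\varepsilon$. By data processing,
$$\mathrm{KL}(\nu_S\,\|\,\varphi_S)\ge\tfrac12\log\tfrac1{r+\varepsilon}-\log2.$$
Also $h_S(\mu)\ge0$ by hypothesis.

*Case 2: there is no such value.* Let $B$ be the event that $\omega$ jumps in $S$, so that $\mu(B)\le N_S$. Off $B$, the restriction $\omega|_S$ is an atom of $R_S$ of mass 1. There we have $\phi_S\le1$, and $\phi_S\le1-r$ if $z=z^*$. Thus
$$h_S(\mu)\ge r(\kappa^*-N_S)-\mathbb E[\mathbf 1_B\log^+\phi_S].$$
By (2), there is $n_0(r)>0$, independent of $S$, such that this is at least $r\kappa^*/2$ when $N_S\le n_0(r)$. When $N_S>n_0(r)$, the hypothesis gives $h_S(\mu)\ge\lambda n_0(r)$. So in Case 2, $h_S(\mu)$ is bounded below by a positive constant depending on $r$ but not on $S$ or $\varepsilon$.

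Inserting the two cases into (8) gives
$$\liminf_{\varepsilon\downarrow0}\varepsilon^{-1}\inf_Sh_S(\mu^\varepsilon)\ge\kappa^*\big(\tfrac12\log\tfrac1r-\log2\big)-C.$$
Let $r\downarrow0$. ∎

*Proof of Proposition 7.* Split the coordinates of colour $z^*$ into two sets $K^-$ and $K^+$, each of size at least $\kappa^*n/3$. Take a small $\varepsilon<\xi/2$ and put $m=\lfloor\kappa^*\varepsilon n/2\rfloor$.

Apply Lemma 9 to $\sigma^-$, the set $K^-$ and the arc $x_0\to x_1$, on the interval $[-\xi,0]$. Apply it again, with arcs and time reversed, to $\sigma^+$, the set $K^+$ and the arc $x_{d-1}\to x_d$, on $[T,T+\xi]$.

Let $W_n$ be the product of the two resulting vertex sets. For $(v,w)\in W_n$ there is an open $m$-step trajectory from $\sigma^-$ to $v$, and a co-open one from $w$ to $\sigma^+$. Whp
$$\tfrac1n\log|W_n|\ge\kappa^*\varepsilon\log(1/\varepsilon)-O(\varepsilon),$$
where the implied constant does not depend on $\varepsilon$.

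Under $\mu^\varepsilon$, the colour $z^*$ has endpoints $(x,y)$, $(x_1,y)$ and $(x,x_{d-1})$ with probabilities $1-\varepsilon$, $\varepsilon/2$ and $\varepsilon/2$. So $W_n$ satisfies the first two hypotheses of Lemma 8 for $\mu^\varepsilon$, and
$$H=\kappa^*\varepsilon\log(1/\varepsilon)+O(\varepsilon).$$
By Lemma 10, the third hypothesis holds when $\varepsilon$ is small.

The set $W_n$ is independent of $\Pi$ on $[0,T]$. Lemma 8 holds for every deterministic sequence of such sets, so we may apply it conditionally on $W_n$, with tolerance $\xi/2$. Concatenate the three trajectories. The one-time marginals of $\mu^\varepsilon$ and $\mu$ differ by at most $\varepsilon$, and each end piece has only $m$ steps. This gives the required bound on $\pi(\boldsymbol\omega_t)$. ∎

## 5. Proofs of Theorems 1–3

Suppose each vertex carries a finite set of times in $(\alpha,\beta)$. A *route* is a walk from $\sigma^-$ to $\sigma^+$ together with a strictly increasing choice of times from the sets at its intermediate vertices. The following comparison is related to the couplings in [11, 13].

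**Lemma 11.** If these sets are independent Poisson processes of intensities $\rho(t,\pi(\sigma))\,dt$, then $\mathbb P(\text{a route exists})\le P_n(\alpha,\beta)$.

*Proof.* Erasing loops makes a route self-avoiding. Fix $\sigma\ne\sigma^\pm$, condition on the sets at all other vertices, and suppose that no route avoids $\sigma$.

Let $s$ be the earliest time at which an in-neighbour of $\sigma$ can be reached while avoiding $\sigma$. Let $t$ be the latest time at an out-neighbour from which $\sigma^+$ can be reached while avoiding $\sigma$. Here $\sigma^-$ and $\sigma^+$ have times $\alpha$ and $\beta$. A route exists exactly when the set at $\sigma$ meets the possibly empty interval $(s,t)$.

For the Poisson set, this has probability at most its mean number of points in $(s,t)$, which is $\mathbb P(X_\sigma\in(s,t))$. So replacing the set by $\{X_\sigma\}\cap(\alpha,\beta)$ does not decrease the probability of a route. Make this replacement at each vertex in turn. ∎

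### Proof of Theorem 1(1)

Take a strategy with $\Psi_S\ge2\lambda N_S$ for all $S$, where $\lambda>0$. Put $u(t)=t-g(p_t)$, so that $\rho(t,p_t)=f(u(t))$.

*Step 1: move $u$ into the interior of $D$.* First, $u$ takes values in $D$. Otherwise, consider a component of the open set $\{u\notin D\}$. It almost surely contains no jump, since $\Psi>-\infty$. So $u$ is increasing on it and lies in $D$ at both ends. This is impossible because $D$ is an interval.

By admissibility, there is a smooth function $v$ that vanishes at $\alpha$ and $\beta$, equals $1$ near $\{u=\inf D\}$, and equals $-1$ near $\{u=\sup D\}$. The time change $t\mapsto t+\varepsilon v(t)$ replaces $u$ by $u+\varepsilon v$, which lies in the interior of $D$ for small $\varepsilon$. By (3) and uniform continuity of $\log f$ on compact subsets of $D$, each $\Psi_S$ changes by $o(1)N_S$, uniformly in $S$. We may thus assume that $u$ is interior and $\Psi_S\ge\lambda N_S$.

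*Step 2: reduce to Proposition 7.* Put
$$\chi(t)=e^{-\lambda/2}\int_\alpha^tf(u(s))\,ds,\qquad T'=\chi(\beta).$$
By (3), the time-changed strategy $\tilde\mu$ on $[0,T']$ has $h_S\ge\frac\lambda2N_S$ for all $S$.

The map $\chi_\xi=(1+2\xi/T')\chi-\xi$ takes $[\alpha,\beta]$ onto $[-\xi,T'+\xi]$. By continuity, for small $\xi$,
$$\|p-\tilde p_{\chi_\xi(t)}\|\le\xi\quad\Longrightarrow\quad\rho(t,p)\ge e^{-\lambda/4}f(u(t))\ge\chi_\xi'(t).\tag{9}$$

Pull $\Pi$ back by $\chi_\xi$, obtaining intensity $\chi'_\xi(t)$. Keep only the points $(\sigma,t)$ for which $p=\pi(\sigma)$ satisfies the left side of (9). The resulting process can be realised as a subset of the process in Lemma 11.

By Proposition 7 it contains a route whp. The vertex at which the open and co-open parts meet receives two times, and we discard one. Lemma 11 completes the proof. ∎

The same proof works for trends $g_n\to g$ uniformly, since (9) then still holds for small $\xi$ and large $n$. Also, the law of the two endpoint labels converges in total variation to that of $(g(p^-)+U,\ g(p^+)+U')$. Evaluating $\Lambda$ at this random pair, Theorem 1 gives
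$$\mathbb P(\Lambda>0)\le\liminf Q_n\le\limsup Q_n\le\mathbb P(\Lambda\ge0).\tag{10}$$
The lower bound also holds for trends $g_n\to g$.

### Proof of Theorem 2

By (10), it suffices to show that the admissible pairs with $\Lambda=0$ form a null set. Suppose first that $D$ is unbounded above. Let $\Lambda(\alpha,\beta)=0$ and $\beta'>\beta$.

Let $K-1$ be a Lipschitz constant for $\log f$ on $D\cap[\alpha-\max g,\ \beta'-\min g]$. Apply the time change $\chi(t)=t+\varepsilon e^{Kt}$ to any strategy with $\Psi>-\infty$. It moves $u$ upwards, so $u$ remains in $D$. By (3), a jump at time $t$ increases $\Psi_S$ by at least
$$\log(1+\varepsilon Ke^{Kt})-(K-1)\varepsilon e^{Kt}\ \ge\ \tfrac12\varepsilon e^{K\alpha}.$$
This holds for all small $\varepsilon$, independently of the strategy. For small $\varepsilon$ the new interval also lies within $[\alpha,\beta']$. Hence $\Lambda(\alpha,\beta')>0$.

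So for each $\alpha$ there is at most one admissible $\beta$ with $\Lambda=0$, and Fubini's theorem applies. If $D$ is unbounded below, use $t-\varepsilon e^{-Kt}$ and vary $\alpha$ instead. ∎

### Proof of Theorem 3

Write $\Lambda_0=-\log t_c$. We have $\Lambda_0<\infty$, because $h$ is bounded above and $N\ge\kappa^*$.

For a lower bound, let each colour follow a fixed shortest path with uniform jump times. Then $\phi_S$ is uniformly bounded, and it is at most 1 when there is no jump in $S$. So $h_S\ge-CN_S$, and $\Lambda_0>-\infty$.

In the House of Cards model $\rho=1$, so (3) gives $\Lambda(\alpha,\beta)=\Lambda_0+\log(\beta-\alpha)$. Part 1 follows from Proposition 6 and Theorem 1(1). For the latter, shrink $[\alpha,\beta]$ slightly if $\alpha=0$ or $\beta=1$.

For part 2, use the standard Richardson representation. Put independent rate-one Poisson clocks on the arcs of $G^n$. The passage time has the law of the first time at which $\sigma^+$ is reached by a trajectory that crosses arcs when their clocks ring. By the Mecke formula, the bound on the number of jumps and (4) hold for these trajectories with $\rho=1$. The proof of Proposition 6 therefore shows that the passage time exceeds any $T<t_c$ whp.

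Now let $T>t_c$. By Proposition 7, two independent sets intersect whp: the vertices reached from $\sigma^-$ by open trajectories on $[-\xi,T]$, and the vertices joined to $\sigma^+$ by co-open trajectories on $[T,T+\xi]$.

The first set grows by adding each vertex with a reached in-neighbour at rate 1. The Richardson process adds such a vertex at rate at least 1, and so dominates it. The same holds for the second set, with arcs and time reversed. Hence the passage time is at most $T+2\xi$ whp. ∎

## 6. The hypercube: proof of Theorem 4

There is one colour, $(0,1)$. Write $\alpha=a$ and $\beta=b+c$, where $a,b$ are the endpoint noises. With $m(t)=\mathbb P(\omega_t=1)$, we have $u(t)=t-cm(t)$.

Without backsteps, a strategy is the density $\phi$ of the single jump time. Let $\chi$ be its quantile function, and put
$$L(s)=\log\frac{f(\chi(s)-cs)}{\phi(\chi(s))},\qquad 0<s<1.$$
Observing $\omega|_S$ reveals either the jump time or the gap containing it. Therefore
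$$\Psi_S=\int_{m(S)}L(s)\,ds+\sum_{\text{gaps }I}|m(I)|\log\frac1{|m(I)|},\qquad N_S=|m(S)|.\tag{11}$$

**Part 1.** Every strategy has $\Psi\le h\le\log T$. For a uniform jump time, $u$ is linear from $a$ to $b$, so (11) gives $\Psi_S\ge N_S\log T$. Thus the threshold is $T=1$, and $Q_n\to\mathbb P(U'-U+c>1)$. This is the stated formula.

**Part 2.** Let $T_*=\log(1+\sqrt2)$, so that $\sinh T_*=1$. Trajectories from 0 to 1 have total mass $\sinh T$. If $T<T_*$, every strategy has $\Psi<0$, and Proposition 6 gives $P_n\to0$.

Let $T>T_*$. On $[0,T_*]$, consider the strategy with density 1 on all trajectories from 0 to 1. Its marginal $\phi_S$ is a product over gaps. A gap of length $r$ contributes $\sinh r$ if the positions at its ends differ, and $\cosh r$ otherwise. The mean of this factor is
$$\sinh^2r\,\cosh(T_*-r)+\cosh^2r\,\sinh(T_*-r)=\tfrac{3-\sqrt2}4e^r+\tfrac{1+\sqrt2}4e^{-3r}.$$
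This function is convex and equals 1 at $r=0$ and $r=T_*$, so it is at most 1 in between. Jensen's inequality gives $h_S\ge0$ for all $S$. (This inequality also follows from [12].) Moreover
$$m(s)=\sinh s\,\cosh(T_*-s),\qquad m'(s)=\cosh(T_*-2s)\in[1,\sqrt2].$$

By (3), it suffices to find $\chi:[0,T_*]\to[\alpha,\beta]$ with $\min\chi'>1$ and $0<\chi-cm<1$.

- If $c\le1/\sqrt2$, take $\chi(s)=a+sT/T_*$. Then $\chi-cm$ increases from $a$ to $b$.
- If $c\ge1$, use $T>T_*$ to choose $q\in(0,1)$ with $b'=a-q(c-T_*)\in(0,b)$. Take $\chi(s)=a+qs+(1-q)cm(s)+\varepsilon s$, so that $\chi'\ge1+\varepsilon$. At $\varepsilon=0$, the function $\chi-cm$ decreases from $a$ to $b'$. So any small $\varepsilon>0$ works.

**Part 3.** The limit exists by Theorem 2. Fix $a,b$ with $b+c>a$. Changing $c$ slightly and rescaling time affinely changes $\Psi_S$ by $o(1)N_S$, uniformly in the strategy and in $S$. Since $\Lambda\ne0$ almost surely, $Q$ is continuous.

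At $c=0$ the expected number of accessible paths is $n!/(n+1)!$, so $Q(0)=0$. Also $Q(c)\le\mathbb P(U<U'+c)<1$.

Let $c>0$, and let $F$ be the distribution function of the noise. Consider the equation
$$y'=1+\varepsilon-\min\{cf(F^{-1}(y)),\tfrac12\}.$$
For small $\varepsilon>0$, a solution needs time greater than 1 to cross $(0,1)$. So there is a solution $y:[0,1]\to(0,1)$. The quantile function $\chi(s)=F^{-1}(y(s))+cs$ gives
$$e^L=y'+cf(F^{-1}(y))\ge1+\varepsilon.$$
By (11), $\Lambda>0$ whenever $\alpha\le\chi(0)$ and $\beta\ge\chi(1)$. Hence $Q(c)>0$.

**Part 4.** Put $s_0=1-2/c$ and
$$L_*(s)=\begin{cases}-1-\log(1-s),&s\le s_0,\\ L_*(s_0)+c(s-s_0),&s\ge s_0,\end{cases}\qquad w(s)=e^{L_*(s)-cs}.$$
Then $w$ is nonincreasing, is constant on $[s_0,1]$, and has integral $\psi(c)$. Also $\int_0^sL_*=(1-s)\log(1-s)$ for $s\le s_0$, and $\int_0^1L_*=0$.

Suppose a strategy has $\Psi_S\ge0$ for all $S$. Taking $S=[\alpha,t]$ in (11) gives $\int_0^s(L-L_*)\ge0$ for $s\le s_0$ and for $s=1$. Integration by parts gives $\int_0^1w(L-L_*)\ge0$. By a change of variables and convexity,
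$$e^{-\alpha}-e^{-\beta}\ge\int_0^1e^{L(s)-cs}ds\ge\int_0^1w\,(1+L-L_*)\ge\psi(c).$$
With Proposition 6, this proves the subcritical claim.

Conversely, we first show that $\int_IL_*\le r\log(1/r)$ for every interval $I\subset[0,1]$ of length $r$. Since $L_*$ increases, it suffices to take $I=[1-r,1]$. There is equality for $r\ge2/c$. For $r<2/c$, the inequality reduces to $1+\log(cr/2)\le cr/2$.

Suppose $e^{-\alpha}-e^{-\beta}>\psi(c)$. For $k>1$ close to 1, define a quantile function by
$$e^{-\chi(s)}=e^{-\beta}+k\int_s^1w.$$
Its range lies in $[\alpha,\beta]$.

We check that $\chi(s)-cs>0$. Put $v(s)=e^{cs}\int_s^1w$. For $s\ge s_0$ we have $v=\frac12ye^{1-y}\le\frac12$, where $y=c(1-s)$. For $s\le s_0$, the bound $e^{L_*}\le c/(2e)$ shows that $v(s)$ is at most a convex combination of $v(s_0)$ and $1/(2e)$. So $v\le\frac12$ throughout, and
$$e^{cs-\chi(s)}\le e^{c-\beta}+k/2<1.$$

It follows that $L=L_*+\log k$. By (11), the interval bound and $\int_0^1L_*=0$, we obtain $\Psi_S\ge N_S\log k$ for all $S$. So $\Lambda>0$. ∎

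## 7. The lattice: proof of Theorem 5

**Below the threshold.** Without backsteps, [3] proves that there is no percolation for $\theta\le1/(en)$.

With backsteps, an accessible path from the origin to distance $k$ has all labels in $[0,t]$, where $t=1+\theta k$. A given self-avoiding path of $m$ steps to that distance is therefore accessible with probability at most $t^m/m!$. Sum over walks, using $e^{s|x|_1}\le\sum_{v\in\{\pm1\}^n}e^{sv\cdot x}$. The probability of reaching distance $k$ is at most
$$2^n\exp\big(-sk+2n(1+\theta k)\cosh s\big).$$
If $n\theta<c_*$, this tends to 0 as $k\to\infty$ for a suitable $s$.

**Above the threshold.** The model without backsteps is monotone in $\theta$, and its paths are allowed in both models. By passing to subsequences, it therefore suffices to prove percolation for large $n$ whenever $n\theta_n\to c\in(c_*,\infty)$.

*A local connection.* Fix a large integer $k$. Let $G$ be the path on $\{-M,\dots,M\}$, directed upwards if backsteps are forbidden. Take the colours $(0,k)$ and $(0,k+1)$, each with mass $\frac12$, and let $g(p)=c\sum_jjp(j)$. For endpoint noises $a,b\in(0,1)$ we have $T=c(k+\frac12)+b-a$.

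For the colour $(0,k')$, use $k_-$ down-steps and $k_+=k_-+k'$ up-steps, all at independent uniform times. Without backsteps take $k_-=0$. Otherwise take $k_-=\lfloor cke^{-s}\rfloor$, where $2c\sinh s=1$. Choose $M=k_-+k+1$, so that these walks fit in $G$.

The mean position is linear in time, so $u$ is linear from $a$ to $b$. Thus $\Psi_S=h_S$. By Stirling's formula, the entropy for each colour is
$$\log\frac{T^{k_++k_-}}{k_+!\,k_-!}=\begin{cases}k\log(ec)-O(\log k)&\text{without backsteps,}\\ k(2c\cosh s-s)-O(\log k)&\text{with backsteps.}\end{cases}$$
Since $c>c_*$, we have $h>0$ for large $k$, uniformly in $a$ and $b$.

We claim that $h_S\ge(|S|/T)h$. Consider $r$ independent uniform times. Put $q=1-|S|/T$, which we may assume is positive, and let $B\sim\mathrm{Bin}(r,q)$ count the times outside $S$. The ordered times in $S$ have density $r!\,q^BT^{B-r}/B!$. By Jensen's inequality and the bound $\mathbb E[(1+\mathrm{Bin}(j-1,q))^{-1}]\le1/(jq)$,
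$$\mathbb E\log B!=\sum_{j=1}^rq\,\mathbb E\log\big(1+\mathrm{Bin}(j-1,q)\big)\ge q\log r!+rq\log q.$$
So the times in $S$ have entropy at least $(1-q)\log(T^r/r!)$. Apply this to the up-times and the down-times. The remaining information in $\omega|_S$ is discrete and can only add entropy, which proves the claim.

Since $N_S=(|S|/T)N$, we obtain $\Lambda\ge h/N>0$ for all $a,b$. By (10), applied with $g_n(p)=n\theta_n\sum_jjp(j)$, the endpoints are joined whp.

*Renormalisation.* Split the coordinates into two sets whose sizes differ by at most one. Let $y$ equal $k+1$ on the first set and $k$ on the second, and let $y'$ be the reverse. For $(i,j)\in\mathbb Z_+^2$ put
$$x_{ij}=M\mathbf 1+iy+jy'.$$
Call $(i,j)$ *good* if accessible paths join $x_{ij}$ to both $x_{i+1,j}$ and $x_{i,j+1}$ inside the box $x_{ij}+\{-M,\dots,M\}^n$.

These boxes lie in the nonnegative orthant. So their labels are those of the local problem, up to an additive constant, and each site is good with probability $1-o(1)$. The boxes are disjoint when the sites are farther apart than a constant independent of $n$.

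By [10], a site percolation with a fixed range of dependence dominates Bernoulli percolation of any prescribed density below 1, once its own density is close enough to 1. Oriented site percolation on $\mathbb Z_+^2$ has critical density below 1. Hence, for large $n$, an infinite accessible path exists with positive probability.

Finally, take the tail of such a path from a vertex of minimal norm. By countability, there is a fixed $x$ from which, with positive probability, an infinite accessible path stays in $\{|\cdot|_1\ge|x|_1\}$. Given the labels in that set, there is almost surely a positive probability that the noises increase along a fixed shortest path from 0 to $x$. This joins the origin to the infinite path. ∎
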